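# Hardness of Computing the Cover Time: Taking Long Paths to the Limit

Claude

*Autonomous unpublished manuscript*

## Abstract

Aldous and Fill asked whether the cover time of a graph can be computed deterministically in polynomial time. We show that it cannot, unless $\mathsf{FP}=\#\mathsf P$. For every fixed $\delta>0$, computing the cover time of an $N$-vertex graph within additive error $2^{-N^\delta}$ is $\#\mathsf P$-hard, even for planar bipartite graphs of maximum degree $3$.

The proof builds on the gadget amplification method of Arenas, Schild, and Subercaseaux. We attach paths of length proportional to $q$ to a graph, and find a weighted count of Hamiltonian paths in the expansion of the cover time at $q=\infty$. We then continue this count to paths of negative length, which removes the crossings of a drawing.

We also compute the cover time within $2^{-k}$ in time polynomial in $N$ and $k$ on graphs of bounded treewidth. The two results classify the problem on every graph class closed under topological minors.

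## 1 Introduction

The *cover time* is the expected number of steps that a simple random walk needs to visit every vertex of a connected graph. Aleliunas, Karp, Lipton, Lovász, and Rackoff [AKL+79] proved that it is less than $N^3$ on $N$ vertices, so simulation estimates it within any inverse-polynomial error. Computing it is another matter. A hitting time solves a linear system with $N$ unknowns, whereas the natural system for the cover time must also record the set of visited vertices. Aldous and Fill [AF02, Open Problem 6.35] asked whether a deterministic polynomial-time algorithm nevertheless exists.

Progress on this question has concerned approximation. Kahn, Kim, Lovász, and Vu [KKLV00] obtained a factor of $O((\log\log N)^2)$. Ding, Lee, and Peres [DLP12] obtained a constant factor through the Gaussian free field, and sharper estimates hold under further hypotheses [Din14, Mek15]. For trees, Feige and Zeitouni [FZ09] achieved additive error $\varepsilon$ in time polynomial in $N/\varepsilon$. Hardness is known for walks steered by a controller [HSS22], but we know of no earlier hardness result for the cover time of the simple random walk.

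In this paper we answer the question using an idea of Arenas, Schild, and Subercaseaux [ASS26]. They let the size of a gadget depend on a parameter $q$, recover a normalized count as a rational function of $q$, and read off the answer at infinity or at a negative number. Their reductions need a common denominator of polynomial degree. Our function is a sum of exponentially many fractions, for which we have no such denominator. We show instead that it is analytic and bounded near $q=\infty$, so that polynomially many moderate values of $q$ determine its expansion to exponential precision. One coefficient of the expansion does have a small denominator as a function of the edge lengths, and to it we apply their evaluation at negative values.

### 1.1 Visiting the Tips: an Introductory Example

We begin with a walk that only has to visit certain leaves and return to its start. This example contains the algebraic part of the reduction.

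A *core* is a connected graph $\Gamma$ with a root $r$ and distinct terminals $u_1,\dots,u_n\ne r$, where $n\ge2$. Regard its edges as unit resistors and hold $r$ at potential $0$. The *Green matrix* $M$ of the core records in $M_{ij}$ the potential at $u_j$ when a unit current enters at $u_i$. We aim to compute
$$
\operatorname{Ham}(M)=\sum_{\pi\in S_n}\ \prod_{i=1}^{n-1}M_{\pi(i)\pi(i+1)}.
$$

For positive integers $c$ and $q$, attach a path with $q$ edges to each terminal and a path with $cq$ edges to $u_0:=r$. We call these paths *legs*, their free ends *tips*, and the resulting graph $\Gamma_{c,q}$. For nonempty $S\subseteq[n]$, let $M_S$ be the corresponding principal submatrix, and define
$$
x_S(z)=\mathbf 1^{\top}(I+zM_S)^{-1}\mathbf 1,
\qquad
\Phi_c(z)=c+\sum_{\emptyset\ne S\subseteq[n]}\frac{(-1)^{|S|+1}}{x_S(z)\,(c\,x_S(z)+1)}.
$$

**Lemma 1.** *Let $G$ have $m$ edges and consist of $\Gamma_{c,q}$ together with any tree attached at $r$. The expected time for a walk from $r$ to visit all tips and then return to $r$ is $2mq\,\Phi_c(1/q)$.*

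*Proof.* Split the walk into excursions from $r$. For a nonempty set $U$ of tips, let $\kappa(U)$ be the effective conductance between $r$ and $U$. By (F1) of Section 2, the first excursion that meets $U$ has expected index $\deg(r)/\kappa(U)$, and an excursion has mean length $2m/\deg(r)$. The max–min identity (F4) and Wald's identity show that the required time is
$$
2m\sum_{U\ne\emptyset}\frac{(-1)^{|U|+1}}{\kappa(U)}.
$$

Put $z=1/q$, and let $U$ consist of the tips indexed by $S\subseteq[n]$. Injecting a vector of currents $J$ at these tips gives them potentials $(qI+M_S)J$. Setting all these potentials to $1$ yields $\kappa(U)=z\,x_S(z)$. Adding the tip of the leg at $r$ increases the conductance by $z/c$. That tip alone contributes $qc$ to the sum, and the two sets associated with $S$ contribute
$$
(-1)^{|S|+1}q\left(\frac1{x_S}-\frac1{x_S+1/c}\right)=\frac{(-1)^{|S|+1}q}{x_S(cx_S+1)}.\qquad\square
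$$

As $q\to\infty$, the tips are collected like independent coupons, and the core disappears from the leading term. It reappears in the corrections. Varying the length of the leg at $r$ isolates the correction in which a single excursion collects the other $n$ tips.

**Proposition 2.** *In time polynomial in $n$, we can compute rationals $\gamma_1,\dots,\gamma_{n^2}$ such that every core with $n$ terminals satisfies*
$$
\operatorname{Ham}(M)=\sum_{c=1}^{n^2}\gamma_c\,[z^{n-1}]\,\Phi_c(z).
$$

*Proof.* Let $W(x)=\prod_{c=1}^{n^2}(cx+1)$. The polynomials $W(x)/(cx+1)$ form a basis of the polynomials of degree less than $n^2$. We can therefore solve a linear system for coefficients $\gamma_c$ with
$$
\sum_c\gamma_c\frac{W(x)}{cx+1}\equiv x^2W(x)\pmod{\prod_{a=1}^n(x-a)^n}.
$$
Put $f(x)=\sum_c\gamma_c/(x(cx+1))$. Dividing the congruence by $xW(x)$ shows that $f(x)-x$ vanishes to order at least $n$ at each of $1,\dots,n$. Since $x_S(0)=|S|$, we have $f(x_S(z))=x_S(z)+O(z^n)$. Consequently,
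$$
\sum_c\gamma_c[z^{n-1}]\Phi_c
=\sum_{S\ne\emptyset}(-1)^{|S|+1}[z^{n-1}]x_S
=\sum_{S\ne\emptyset}(-1)^{n-|S|}\,\mathbf 1^\top M_S^{\,n-1}\mathbf 1. \tag{1}
$$
The term for $S$ sums $M_{i_1i_2}\cdots M_{i_{n-1}i_n}$ over all sequences in $S^n$. By inclusion–exclusion, only sequences using all $n$ indices survive. This last step is the classical formula for Hamiltonian paths; see [Kar82]. $\square$

### 1.2 Problems and Results

Write $\operatorname{cov}(G,v)$ for the cover time of a walk started at $v$, and put $\operatorname{cov}(G)=\max_v\operatorname{cov}(G,v)$. These numbers are rational, but we have no polynomial bound on their bit length. We therefore prove hardness already for polynomially many digits. Hardness always refers to polynomial-time Turing reductions.

**Theorem 3.** *Fix $\delta>0$. It is $\#\mathsf P$-hard to compute $\operatorname{cov}(G)$ within additive error $2^{-N^\delta}$, even when $G$ is an $N$-vertex planar bipartite graph of maximum degree $3$. The same holds for $\operatorname{cov}(G,v)$ with $v$ given.*

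Thus the question of Aldous and Fill has a negative answer unless $\mathsf{FP}=\#\mathsf P$. By binary search, it is also $\#\mathsf P$-hard to compare the cover time with a given rational number.

Let $\mathsf{CoverTime}$ be the problem of computing $\operatorname{cov}(G,v)$ within $2^{-k}$, given $G$, $v$, and $k$ in unary. It can be solved in polynomial time with a $\#\mathsf P$ oracle (Appendix A.2), so Theorem 3 determines its complexity. Our second result improves the dependence on the error in [FZ09] from $1/\varepsilon$ to $\log(1/\varepsilon)$, and extends it beyond trees.

**Theorem 4.** *For every fixed $w$, $\mathsf{CoverTime}$ is solvable in deterministic polynomial time on graphs of treewidth at most $w$.*

**Corollary 5.** *Let $\mathcal C$ be a graph class closed under topological minors. On connected graphs in $\mathcal C$, $\mathsf{CoverTime}$ is solvable in polynomial time if $\mathcal C$ has bounded treewidth, and is $\#\mathsf P$-hard otherwise.*

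**Organization of the Paper:** Section 2 collects standard facts, and Section 3 explains how we take the limit. Section 4 computes $\operatorname{Ham}(M)$ from cover times, and Section 5 completes the proof of Theorem 3. Section 6 treats bounded treewidth. Section 7 lists open questions, and Appendix A contains two deferred proofs.

## 2 Preliminaries

Random walks take place on finite, simple, connected, unweighted graphs. We write $H(v,U)$ for the expected time to hit a vertex or set $U$ from $v$. The first three facts below are standard [AF02, LP16]. The fourth is the usual tool for coupon collecting [FGT92].

- **(F1)** In a graph with $m$ edges, an excursion from $r$ has mean length $2m/\deg(r)$. It meets a set $U\not\ni r$ with probability $\kappa(U)/\deg(r)$, where $\kappa(U)$ is the effective conductance between $r$ and $U$.
- **(F2)** From any start, the expected number of departures from $u$ along a given edge before hitting $y$ is at most the effective resistance between $u$ and $y$. In particular, it is at most their distance.
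- **(F3)** On a path with $\ell$ edges, an excursion from one end has mean length $2\ell$ and reaches the other end with probability $1/\ell$. The hitting time between the ends is $\ell^2$.
- **(F4)** For finitely many real numbers $a_i$, we have $\max_i a_i=\sum_{S\ne\emptyset}(-1)^{|S|+1}\min_{i\in S}a_i$.

The Green matrix of a core is a principal submatrix of the inverse of its Laplacian with the row and column of $r$ removed. It is symmetric and satisfies $0\le M_{ij}\le\operatorname{dist}(r,u_i)$.

Our source problem is counting the Hamiltonian paths of an undirected graph, which is $\#\mathsf P$-complete; see [LOT03].

## 3 Proof Strategy

Three difficulties separate Section 1.1 from Theorem 3. First, the oracle gives approximate values of a function of $1/q$, whereas Proposition 2 needs a Taylor coefficient. Second, the real walk must visit every vertex, does not return to the root, and starts wherever its cover time is largest. Third, we need $\operatorname{Ham}(M)$ to be hard for Green matrices of planar cores.

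We address the first difficulty with a quantitative form of Richardson extrapolation. Interpolation from approximate values plays a similar role in [AA13].

**Lemma 6.** *Let $F$ be analytic on $|z|<1/\Lambda$ and bounded there by $K\ge1$. For integers $D\ge j\ge0$, put*
$$
L=4\Lambda(D+1)^2,\qquad \eta=(\Lambda/L)^{D+1}.
$$
*If a polynomial $R$ of degree at most $D$ is within $\eta$ of $F$ at the points $1/(iL)$, $i\in[D+1]$, then*
$$
\left|[z^j]R-[z^j]F\right|\le KL^j2^{-D}.
$$

The proof is in Appendix A.1. The bound $K$ may be exponential, provided that $\Lambda$ is polynomial. A polynomial $D$ then gives exponential precision, and every query uses a polynomially bounded integer $q=iL$.

For the second difficulty, we attach a large tree of small depth. It fixes the worst start, and varying its size cancels the cost of returning to the root. The vertices other than the tips contribute an error that is too large to ignore. However, this error is analytic in $1/q$ and does not affect the coefficient we need.

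For the third difficulty, we interpolate $\operatorname{Ham}(M)$ exactly in the edge lengths and evaluate it at lengths that no graph can have.

## 4 From Cover Times to Green Matrices

Call a core *admissible* if it is planar and bipartite, has maximum degree at most $3$, and its root and terminals have degree $1$. Fix an admissible core $\Gamma$ with $\nu$ vertices, and put $\Lambda=24\nu^2$.

For $1\le h\le\nu$, let $B_h$ be the complete binary tree of depth $h$. Construct $G_h=G_{c,q,h}$ from $\Gamma_{c,q}$ by joining the root of $B_h$ to $r$ with an edge. This graph is planar and bipartite and has maximum degree $3$. Its *body* is the subgraph induced by $\Gamma$ and $B_h$. The body does not depend on $q$ and has diameter at most $3\nu$. Let $b$ be its number of vertices.

Let $\tau_{\rm tip}$ and $\tau_{\rm body}$ be the times at which the walk has visited all tips and all vertices of the body, respectively. For a start $v$ in the body, reaching a tip covers its leg, so
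$$
\operatorname{cov}(G_h,v)=\mathbb E_v\tau_{\rm tip}+\mathbb E_v(\tau_{\rm body}-\tau_{\rm tip})^+.
$$
The next lemma describes the second term.

**Lemma 7.** *For each vertex $v$ of the body there is a function $\Theta_{h,v}$, depending on $\Gamma$ and $c$ but not on $q$, with the following properties. It is analytic on $|z|<1/\Lambda$, is bounded there by $O(c^2b^2\nu)$, and vanishes to order at least $n+1$ at $0$. For every integer $q>\Lambda$,*
$$
\mathbb E_v(\tau_{\rm body}-\tau_{\rm tip})^+=q^2\,\Theta_{h,v}(1/q).
$$

*Proof.* Observe the walk only while it is in the body. A step of this *reduced walk* either crosses an edge of the body or is a *loop*, meaning a complete excursion into a leg. The law of the reduced walk does not depend on $q$. Given the reduced walk, the excursions are independent and distributed as in (F3).

Let $\sigma$ be the number of reduced steps needed to cover the body, and let $Y$ be the number of loops among them. Let $Y_i(t)$ count the loops at $u_i$ among the first $t$ steps. With $z=1/q$, the conditional probability that these steps visit all tips is
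$$
p_t(z)=\bigl(1-(1-z/c)^{Y_0(t)}\bigr)\prod_{i=1}^n\bigl(1-(1-z)^{Y_i(t)}\bigr).
$$

For $0\le t<\sigma$, we compute the conditional expected time spent in step $t+1$ after $\tau_{\rm tip}$. If the step crosses an edge of the body, this time is $p_t$. If it is a loop in a leg with $\alpha q$ edges, where $\alpha\in\{1,c\}$, then (F3) gives
$$
2\alpha q\,p_t+\alpha^2q^2(p_{t+1}-p_t).
$$
The first term covers the case that all tips were visited earlier. The second is the journey back when the last tip is found during this step.

Accordingly, set $g_t(z)=z^2p_t$ for an edge and $g_t(z)=2\alpha zp_t+\alpha^2(p_{t+1}-p_t)$ for a loop. Define
$$
\Theta_{h,v}(z)=\mathbb E_v\sum_{t<\sigma}g_t(z).
$$
This function satisfies the claimed identity. Each $g_t$ is a polynomial divisible by $z^{n+1}$. For complex $\zeta$ and integers $y\ge0$, we have $|1-(1-\zeta)^y|\le e^{|\zeta|y}$. Hence, for $|z|<1/\Lambda$,
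$$
\sum_{t<\sigma}|g_t(z)|\le4c^2\sigma e^{Y/\Lambda}.
$$

It remains to bound the expectation of the right side. For a vertex $y$ of the body, let $\sigma^y$ and $Y^y$ count the reduced steps and the loops before $y$ is hit. By (F2), from every start in the body their means are at most $9b\nu$ and $3\nu(n+1)\le3\nu^2$, respectively. Markov's inequality and the strong Markov property give, for integers $j\ge0$,
$$
\Pr[\sigma^y\ge18b\nu j]\le2^{-j},\qquad \Pr[Y^y\ge6\nu^2j]\le2^{-j}.
$$
Since $\sigma=\max_y\sigma^y$ and $Y=\max_yY^y$, it follows that
$$
\mathbb E\sigma^2=O(b^3\nu^2),\qquad
\mathbb Ee^{2Y/\Lambda}\le b\sum_{j\ge0}2^{-j}e^{(j+1)/2}=O(b).
$$
Cauchy–Schwarz gives $\mathbb E[\sigma e^{Y/\Lambda}]=O(b^2\nu)$. The series defining $\Theta_{h,v}$ therefore converges uniformly on the disc, which proves analyticity, the bound, and the order of vanishing. $\square$

We next identify the worst start. Fix a leaf $s$ of $B_h$. Let $H_h=H(s,r)$, and let $m_h$ be the number of edges of $G_h$. Write $\Theta_h=\Theta_{h,s}$.

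**Lemma 8.** *Let $q>\Lambda$, and let $\Gamma_{c,q}$ have $N'$ vertices. Suppose that $2^h>3N'^2$ and that $q^2\Theta_{h,v}(1/q)<1$ for every $v$ in the body. Then*
$$
\operatorname{cov}(G_h)=\operatorname{cov}(G_h,s)=H_h+2m_hq\,\Phi_c(1/q)-Q+q^2\Theta_h(1/q),
$$
*where $Q$ does not depend on $h$.*

*Proof.* Put $T=\mathbb E_r\tau_{\rm tip}$. A walk from $v\in B_h\cup\{r\}$ hits $r$ before any tip, so
$$
\operatorname{cov}(G_h,v)=H(v,r)+T+q^2\Theta_{h,v}(1/q).
$$
The last term lies in $[0,1)$. In particular, $\operatorname{cov}(G_h,s)\ge H_h+T$, and all leaves of $B_h$ have the same cover time by symmetry.

If $v\in B_h$ is not a leaf, then $H(v,r)\le H_h-1$, so $\operatorname{cov}(G_h,v)<H_h+T$. If $v\notin B_h$, then (F2) gives $H(v,r)\le3N'^2$, and
$$
\operatorname{cov}(G_h,v)\le H(v,r)+\operatorname{cov}(G_h,r)<3N'^2+1+T\le H_h+T.
$$
Here we used that the hitting time of $r$ from the root of $B_h$ is $2^{h+2}-3$, so $H_h\ge2^h$. Thus $s$ is a worst start.

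Finally, Lemma 1 gives $T=2m_hq\,\Phi_c(1/q)-Q$, where $Q$ is the expected time to return to $r$ from the last tip discovered. Excursions into $B_h$ affect neither the distribution of that tip nor the return time, so $Q$ does not depend on $h$. $\square$

We now combine the two lemmas with extrapolation. From here on, *the oracle* means an oracle for either problem in Theorem 3.

**Proposition 9.** *Given the oracle, we can compute $\operatorname{Ham}(M)$ exactly, in polynomial time, for every admissible core.*

*Proof.* Let $C$ be a sufficiently large constant depending on $\delta$. If $n\le C\log\nu$, we evaluate the last sum in (1) directly. We may therefore assume that $n>C\log\nu$, which also makes $\nu$ large.

*The function.* For $c\le n^2$ and $1\le h<\nu$, define
$$
F_c(z)=\Phi_c(z)+\frac{\Theta_{h+1}(z)-\Theta_h(z)}{2^{h+2}z}.
$$
By Lemma 7, the fraction is analytic and is $O(z^n)$. Hence
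$$
[z^{n-1}]F_c=[z^{n-1}]\Phi_c. \tag{2}
$$
For $|z|<1/\Lambda$ we have $\|zM_S\|\le n\nu/\Lambda\le1/24$. Thus $\bigl|x_S(z)-|S|\bigr|\le|S|/23$, and $\operatorname{Re}x_S(z)\ge22/23$. It follows that $\Phi_c$ is analytic on this disc and bounded by $n^2+2^n$. Lemma 7 and the Schwarz lemma then bound $|F_c|$ by some $K=2^{O(\nu)}$, uniformly in $c\le n^2$ and $h<\nu$.

*The parameters.* Let $d$ be the determinant of the Laplacian of $\Gamma$ with the row and column of $r$ removed. Then $d^{n-1}\operatorname{Ham}(M)$ is an integer. Choose $D\ge n$, polynomially bounded in $\nu$, so that the numbers $L$ and $\eta$ of Lemma 6 satisfy
$$
KL^{n-1}2^{-D}\sum_c|\gamma_c|<\frac1{2d^{n-1}}. \tag{3}
$$
This choice does not depend on $h$. We will use $q\in\{L,2L,\dots,(D+1)L\}$.

Next choose $h$ minimal such that $2^{-2^{h\delta}}\le\eta$ and $2^h>3N'^2$ for all these $c$ and $q$. Then $h=O(\log\nu)$, so $h<\nu$ and all graphs have polynomial size. By Lemma 7 and the Schwarz lemma, at both depths $h$ and $h+1$ the error terms of Lemma 8 are at most
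$$
O(q^2c^2b^2\nu)\,(\Lambda/q)^{n+1}\le\nu^{O(1)}2^{-n}.
$$
The exponent $O(1)$ does not depend on $C$, so this is less than $1$ for large $C$.

*The queries.* Lemma 8 now applies at both depths. Since $m_{h+1}-m_h=2^{h+1}$, it gives
$$
F_c(1/q)=\frac{\operatorname{cov}(G_{h+1})-\operatorname{cov}(G_h)-H_{h+1}+H_h}{2^{h+2}q}.
$$
We compute the hitting times exactly. Both graphs have at least $2^h$ vertices and a known worst start, so two oracle queries give $F_c(1/q)$ within $\eta$.

Lemma 6 and (2) now give $[z^{n-1}]\Phi_c$ within $KL^{n-1}2^{-D}$. By Proposition 2 and (3), we obtain $d^{n-1}\operatorname{Ham}(M)$ with error less than $1/2$, and we round. $\square$

## 5 Planar Graphs of Maximum Degree 3

To remove crossings, we allow zero and negative resistances. A *network* is a connected loopless multigraph with a root, terminals, and a real resistance $w_e$ on each edge.

Orient the edges arbitrarily. The *Kirchhoff system* has an unknown potential $\varphi(v)$ at each $v\ne r$ and an unknown current $J_e$ on each edge, with $\varphi(r)=0$. It requires that $\varphi(u)-\varphi(v)=w_eJ_e$ for each edge $e=(u,v)$, and that the net outflow at each $v\ne r$ equal a prescribed injection. The network is *regular* if this square system is nonsingular. In that case its Green matrix is defined as before. Every network with positive resistances is regular.

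**Lemma 10.** *Given the oracle, we can compute $\operatorname{Ham}(M)$ in polynomial time for every regular planar network of maximum degree at most $3$ whose root and terminals have degree $1$. The resistances may be arbitrary integers, given in unary.*

*Proof.* Let $E$ be the edge set, and let $M(y)$ be the Green matrix for the resistances $w_e+y$. For an integer $y>\max_e|w_e|$, replace each edge $e$ by a path with $2(w_e+y)$ edges. This gives an admissible core with Green matrix $2M(y)$. Proposition 9 therefore computes $\operatorname{Ham}(M(y))$.

Let $d(y)$ be the determinant of the Kirchhoff system. By Cramer's rule, the entries of $d(y)M(y)$ are polynomials of degree at most $|E|$. Thus $d(y)^{n-1}\operatorname{Ham}(M(y))$ is a polynomial of degree at most $n|E|$, which we recover by exact interpolation. Regularity says that $d(0)\ne0$, so we can evaluate at $y=0$. $\square$

The crossing gadget in the next lemma is the classical star–mesh transformation, with the unwanted mesh edges cancelled by negative resistors.

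**Lemma 11.** *Given a network on a simple graph with positive integer resistances in unary, we can construct in polynomial time a network satisfying the hypotheses of Lemma 10 and having the same Green matrix.*

*Proof.* Draw the network with polynomially many crossings, each involving exactly two edges. We make three kinds of replacements. In each, solutions of the old and new Kirchhoff systems correspond bijectively and agree on the old potentials. Thus regularity and the Green matrix are preserved.

First, subdivide each edge so that each of its crossings lies on a separate piece with new endpoints. Give these pieces resistance $4$, and give the other pieces integer resistances, polynomially bounded, that keep the total unchanged. All pieces carry the same current, which determines the new potentials.

Second, consider two crossing pieces $v_1v_3$ and $v_2v_4$, with the endpoints in cyclic order. Delete them. Join a new central vertex to each $v_i$ with resistance $1$, and add the cycle $v_1v_2v_3v_4$ with resistance $-4$ on each edge. Write $\varphi_i=\varphi(v_i)$. The central potential must be the average of the $\varphi_i$, so the current entering the gadget at $v_1$ is
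$$
\varphi_1-\frac{\varphi_1+\varphi_2+\varphi_3+\varphi_4}4-\frac{\varphi_1-\varphi_2}4-\frac{\varphi_1-\varphi_4}4=\frac{\varphi_1-\varphi_3}4.
$$
This equals the current in the deleted piece, and the other three vertices are symmetric. The network is now planar.

Third, expand every vertex into a tree of zero-resistance edges, respecting the cyclic order of its incident edges, so that all degrees are at most $3$. For the root or a terminal, include an extra leaf in the tree and transfer the designation to it. The potential is constant on each tree, and conservation determines the currents inside it. $\square$

A last limit turns $\operatorname{Ham}(M)$ into an unweighted count.

*Proof of Theorem 3.* Let $X$ be a graph on $[n]$, $n\ge2$, with adjacency matrix $A$ and Laplacian $\Delta$. For a positive integer $\lambda$, make its vertices terminals and give its edges resistance $\lambda$. Join every vertex to a new root with resistance $1$. The Green matrix is
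$$
M_\lambda=(I+\Delta/\lambda)^{-1}=\lambda(\lambda I+\Delta)^{-1}.
$$
By Lemmas 10 and 11, we can compute $\operatorname{Ham}(M_\lambda)$ in time polynomial in $n$ and $\lambda$.

The product $\det(\lambda I+\Delta)^{n-1}\operatorname{Ham}(M_\lambda)$ is a polynomial in $\lambda$ of degree at most $n(n-1)$. Interpolation therefore recovers $\operatorname{Ham}(M_\lambda)$ as a rational function. As $\lambda\to\infty$, the off-diagonal entries of $M_\lambda$ are $A_{ij}/\lambda+O(\lambda^{-2})$. Since $\operatorname{Ham}$ uses only off-diagonal entries,
$$
\lim_{\lambda\to\infty}\lambda^{n-1}\operatorname{Ham}(M_\lambda)=\operatorname{Ham}(A).
$$
We compute this limit from the leading coefficients. It is twice the number of Hamiltonian paths of $X$. Every oracle query was made on a graph $G_{c,q,h}$, which is planar and bipartite and has maximum degree $3$. $\square$

## 6 Graphs of Bounded Treewidth

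Feige and Zeitouni [FZ09] use dynamic programming over the number of traversals of a tree edge. To handle cycles, we combine traversal counts with the last-exit tree from the proof of the BEST theorem [AB51].

*Proof of Theorem 4.* Let $\tau$ be the time at which the walk from $v$ covers $G$. The bound of [AKL+79] and the Markov property give $\Pr[\tau>2N^3j]\le2^{-j}$. Truncating $\mathbb E\tau=\sum_{t\ge0}\Pr[\tau>t]$ after $2N^3j$ terms therefore causes error at most $4N^32^{-j}$, and $j=k+O(\log N)$ suffices. It remains to compute, in time polynomial in $N$ and $t$, the probability $P(t,u)$ that a walk of length $t$ covers $G$ and ends at $u$.

In such a walk, the last exits from the vertices other than $u$ form a spanning tree $\mathcal T$ directed towards $u$. Let $a_{xy}$ count the remaining traversals from $x$ to $y$, and put $a_x=\sum_ya_{xy}$. Then $\sum_xa_x=t-N+1$. Counting both kinds of traversals, the outdegree minus the indegree at $x$ is $\mathbb 1_{x=v}-\mathbb 1_{x=u}$.

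Conversely, fix $\mathcal T$ and $a$ satisfying these conditions, and order the exits at each vertex arbitrarily, with the tree arc last. Follow the exits from $v$. By the degree conditions, the walk stops at $u$ after using all arcs at $u$. If all arcs entering a vertex are used, then so are the tree arcs of its children, and hence all arcs at those children. By induction along $\mathcal T$, every arc is used. Therefore
$$
P(t,u)=\sum_{\mathcal T,a}\ \prod_x\frac{a_x!}{\deg(x)^{a_x+\mathbb 1_{x\ne u}}}\ \prod_{(x,y)}\frac1{a_{xy}!}.
$$

Compute a nice tree decomposition of width at most $w$ [Bod96], with each edge introduced once, and add $u$ to every bag. A state records:

- for each bag vertex, its partial value of $a_x$, its partial indegree, and whether its tree arc has been chosen;
- the partition of the bag induced by the partial forest;
- the partial sum of all $a_{xy}$.

There are $O_w((t+1)^{2w+5})$ states per bag. On introducing an edge $xy$, choose $a_{xy}$, $a_{yx}$, and its role in $\mathcal T$, and multiply by $1/(a_{xy}!\,a_{yx}!)$. At a join, add the counts and merge the partitions. In both operations, reject if a cycle forms, a vertex gets two tree arcs, or $u$ gets one.

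On forgetting $x$, check its degree condition, check that it has a tree arc, and check that its component contains another bag vertex. Then multiply by its vertex factor. Treat the degree condition and the factor of $u$ at the end, and check the total. All values have polynomial bit length, so this evaluates $P(t,u)$ in polynomial time. $\square$

*Proof of Corollary 5.* The bounded case is Theorem 4. If $\mathcal C$ has unbounded treewidth, every planar graph is a minor of one of its members [RS86]. A minor of maximum degree at most $3$ is also a topological minor. Thus $\mathcal C$ contains all graphs in Theorem 3. $\square$

## 7 Concluding Remarks

The reduction uses amplification in two ways. Near $q=\infty$, analyticity takes the place of a small common denominator. Once a single coefficient has been isolated, exact interpolation becomes available and reaches negative lengths. The first step may be useful for other expectations of Markov chains with exponentially many states.

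Our results leave a gap in precision. Simulation handles inverse-polynomial error, while error $2^{-N^\delta}$ is $\#\mathsf P$-hard. Theorem 3 says nothing against a deterministic approximation scheme whose running time is polynomial in $N/\varepsilon$. Theorem 4 computes digits, and does not decide whether the cover time equals a given rational number. Finally, the long legs are essential to our construction, and we do not know whether hardness persists on regular graphs or on expanders.

## References

- [AA13] S. Aaronson and A. Arkhipov. The computational complexity of linear optics. *Theory of Computing* 9, 2013.
- [AB51] T. van Aardenne-Ehrenfest and N. G. de Bruijn. Circuits and trees in oriented linear graphs. *Simon Stevin* 28, 1951.
- [AF02] D. Aldous and J. A. Fill. *Reversible Markov Chains and Random Walks on Graphs*. Unfinished monograph, 2002; recompiled 2014.
- [AKL+79] R. Aleliunas, R. M. Karp, R. J. Lipton, L. Lovász, and C. Rackoff. Random walks, universal traversal sequences, and the complexity of maze problems. *FOCS*, 1979.
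- [ASS26] M. Arenas, M. A. Schild, and B. Subercaseaux. Hardness of counting orderings: Taking gadget amplification to the limit. arXiv:2606.29157, 2026.
- [Bod96] H. L. Bodlaender. A linear-time algorithm for finding tree-decompositions of small treewidth. *SIAM J. Comput.* 25, 1996.
- [Din14] J. Ding. Asymptotics of cover times via Gaussian free fields: Bounded-degree graphs and general trees. *Ann. Probab.* 42, 2014.
- [DLP12] J. Ding, J. R. Lee, and Y. Peres. Cover times, blanket times, and majorizing measures. *Ann. of Math.* 175, 2012.
- [FGT92] P. Flajolet, D. Gardy, and L. Thimonier. Birthday paradox, coupon collectors, caching algorithms and self-organizing search. *Discrete Appl. Math.* 39, 1992.
- [FZ09] U. Feige and O. Zeitouni. Deterministic approximation for the cover time of trees. arXiv:0909.2005, 2009.
- [HSS22] J. Haslegrave, T. Sauerwald, and J. Sylvester. Time dependent biased random walks. *ACM Trans. Algorithms* 18, 2022.
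- [Kar82] R. M. Karp. Dynamic programming meets the principle of inclusion and exclusion. *Oper. Res. Lett.* 1, 1982.
- [KKLV00] J. Kahn, J. H. Kim, L. Lovász, and V. H. Vu. The cover time, the blanket time, and the Matthews bound. *FOCS*, 2000.
- [LOT03] M. Liśkiewicz, M. Ogihara, and S. Toda. The complexity of counting self-avoiding walks in subgraphs of two-dimensional grids and hypercubes. *Theoret. Comput. Sci.* 304, 2003.
- [LP16] R. Lyons and Y. Peres. *Probability on Trees and Networks*. Cambridge University Press, 2016.
- [Mek15] R. Meka. A polynomial time approximation scheme for computing the supremum of Gaussian processes. *Ann. Appl. Probab.* 25, 2015.
- [RS86] N. Robertson and P. D. Seymour. Graph minors. V. Excluding a planar graph. *J. Combin. Theory Ser. B* 41, 1986.

## A Deferred Proofs

### A.1 Proof of Lemma 6

Let $F_D$ be the Taylor polynomial of $F$ of degree $D$. Cauchy's estimate gives $|[z^i]F|\le K\Lambda^i$. Every interpolation point is at most $1/L$, so $|F-F_D|\le2K\eta$ there, and hence $|R-F_D|\le3K\eta$.

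In the variable $Lz$, the points are $1,1/2,\dots,1/(D+1)$. They lie in $(0,1]$ and are at least $(D+1)^{-2}$ apart. Each Lagrange basis polynomial therefore has coefficients of absolute value at most $2^D(D+1)^{2D}$. Since $\eta=4^{-D-1}(D+1)^{-2D-2}$, every coefficient of $R-F_D$ in this variable has absolute value at most
$$
(D+1)\cdot3K\eta\cdot2^D(D+1)^{2D}\le K2^{-D}.
$$
Returning to the variable $z$ multiplies the coefficient of degree $j$ by $L^j$. $\square$

### A.2 The Upper Bound for $\mathsf{CoverTime}$

Applying (F4) to the hitting times of the vertices gives
$$
\operatorname{cov}(G,v)=\sum_{\emptyset\ne S\subseteq V(G)\setminus\{v\}}(-1)^{|S|+1}H(v,S).
$$
Each $H(v,S)$ can be computed in polynomial time by solving a linear system. Rounding every term down to a multiple of $2^{-k-N}$ changes the sum by at most $2^{-k}$. After scaling by $2^{k+N}$, the terms with odd $|S|$ and those with even $|S|$ each sum to a $\#\mathsf P$ function. Two oracle queries therefore suffice. $\square$
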